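# Sharper recovery conditions for tree-based compressed sensing

Claude

*Autonomous unpublished manuscript*

## Abstract

Cartis and Thompson proved that Iterative Tree Projection (ITP) asymptotically recovers a signal supported on a rooted binary tree of size $k$ from $n\ge 50k$ Gaussian measurements. We show that $n\ge 35k$ suffices for the same algorithm under the same assumptions. For recovery of all signals with one matrix, we lower their constant from $115$ to $65$ for ITP, and from $683$ to $72$ for Normalised ITP. We then introduce a polynomial-time variant of ITP which uses a small block of held-out measurements to correct its search direction, and we prove exact recovery provided $n\ge 7.4k$. For trees of large order $d$, this variant needs $(2+o(1))k\ln d$ measurements. No result restricts the ambient dimension or the coefficient values, and all of them allow noise.

## 1 Introduction

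The large wavelet coefficients of a piecewise smooth signal tend to occupy a rooted subtree of the wavelet tree. A vector supported on such a subtree of size $k$ can be recovered from $n=Ck$ random measurements, whatever its length $N$ [1, 6]. The ITP algorithm achieves this by alternating gradient steps with projections onto the tree model.

Cartis and Thompson [8] made $C$ explicit for Gaussian matrices. For binary trees, their analysis through the Restricted Isometry Property (RIP) gives $C=115$, uniformly over signals. Their analysis of stable points gives $C=50$ for a signal independent of the matrix.

To our knowledge these constants have not been lowered. Related work has accelerated tree projection [15, 16], weakened the RIP condition for iterative hard thresholding from $1/\sqrt3$ to $(\sqrt5-1)/2$ [25], bounded projected gradient methods through Gaussian widths [20], and counted polytope faces for $\ell_1$ recovery of structured signals [24].

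This paper makes three contributions.

**1) We lower the threshold of ITP for an independent signal.** The proof in [8] bounds each random term of the stable point condition separately. We estimate the probability of the whole condition, and we also enlarge the range of stepsizes for which convergence is guaranteed.

**2) We lower the thresholds for uniform recovery.** A spurious stable point forces a large deviation of a $2\times2$ Gram matrix. We exclude this deviation for all signals at once.

**3) We give a variant of ITP which needs about one seventh of the measurements required in [8].** Approximate message passing (AMP) corrects the residual so that each iteration sees the signal in Gaussian noise [2, 12]. Donoho, Johnstone and Montanari [11] identified the resulting threshold with a worst-case denoising risk; see also [19], and [22] for tree priors. The analyses of non-separable denoisers in [4, 21] need Lipschitz-type continuity, and the treatment of discontinuous denoisers in [26] is coordinatewise. Tree projection is neither continuous nor coordinatewise. We obtain the correction from held-out measurements instead, in a way that needs no regularity. A restart rule then gives exact recovery for any dynamic range.

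**Outline of the paper.** Section 2 describes the problem and the algorithms. Sections 3 and 4 state the results, and Section 5 evaluates them. Their proofs occupy Appendices A and B, and both rely on the large deviations results of Appendix C.

## 2 Problems and algorithms

### 2.1 Problem statement

The indices $1,\dots,N$ are the vertices of a known rooted tree in which each vertex has at most $d\ge2$ children. A *rooted subtree* is a possibly empty set of vertices closed under taking parents. Let $\mathcal T_k$ be the family of rooted subtrees of size $k$. We observe
$$b=Ax^*+e\in\mathbb R^n,\qquad \operatorname{supp}(x^*)\subseteq\Lambda\in\mathcal T_k,$$
and seek $x^*$. The noiseless problem is the case $e=0$.

**Assumption 1.** The entries of $A$ are independent $\mathcal N(0,1/n)$ variables.

**Assumption 2.** The noise is $e\sim\mathcal N(0,\sigma^2I/n)$ with $\sigma\geq0$, and $A$, $e$ and $x^*$ are independent.

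As in [8], we fix $d$ and let $k,n\to\infty$ with $k/n\to\rho>0$, where $N\ge n$ is arbitrary. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability at most $e^{-cn}$ for large $n$. Here $c>0$ does not depend on $N$, the tree, $x^*$ or $\sigma$.

**Notation.** Subscripts restrict vectors to entries and $A$ to columns. We write $\|\cdot\|$ for the Euclidean or operator norm and $\dagger$ for the pseudoinverse. Put
$$H:=d\ln d-(d-1)\ln(d-1),\qquad f(x):=x-\ln(1+x).$$
By [8, Lemma 3.4] and Stirling's bounds, the number of subtrees with $j$ vertices and a given top vertex is at most
$$T(j)=\frac{1}{(d-1)j+1}\binom{dj}{j}\le\frac{e^{Hj}}{[(d-1)j+1]\sqrt{\pi j}}.\tag{1}$$

### 2.2 ITP algorithms and stepsize schemes

Let $\mathcal P_k$ be the Euclidean projection onto the vectors supported within a member of $\mathcal T_k$. Starting at $x^0=0$, ITP iterates
$$x^{m+1}=\mathcal P_k\{x^m+\alpha A^T(b-Ax^m)\}$$
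with a constant stepsize $\alpha$. Normalised ITP (NITP) selects $\alpha$ at each iteration by exact linesearch and backtracking with a shrinkage parameter $\kappa>1$. We take it unchanged from [8, Section 2.2] and use it only through Theorem 3.1 below.

### 2.3 Held-out ITP

Our variant uses the penalised form of tree projection. Given an index set $S$, a vector $y\in\mathbb R^{S^C}$ and $\lambda>0$, let $\Gamma$ maximise
$$\sum_{i\in\Gamma\setminus S}(y_i^2-\lambda)\tag{2}$$
over rooted subtrees containing $S$. The *pruning of $y$ at level $\lambda$* keeps the entries in $\Gamma\setminus S$ and sets the others to zero. It is computed in $O(N)$ operations by the leaves-to-root recursion of [10].

**Algorithm 2.1 (Held-out ITP, or HITP).** The inputs are $A,b,k$ and parameters $\tau>1$, $\eta\in(0,1)$. Set $m_*=\lceil(\ln k)^2\rceil$ and $S=\emptyset$. Perform the following *stage* at most $k+1$ times.

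1. **Elimination.** From $A_S$, compute a matrix $U$ whose columns form an orthonormal basis of $\operatorname{range}(A_S)^\perp$. If $U^Tb=0$, output $\hat x_S=A_S^\dagger b$, $\hat x_{S^C}=0$. Otherwise split $U^T[A_{S^C},b]$ into its first $n_1$ rows and its last $n_2=\lceil\eta n\rceil$ rows. Multiply block $j$ by $\sqrt{n/n_j}$ and call it $[A^{(j)},b^{(j)}]$. Set $m=0$ and $x^0=0\in\mathbb R^{S^C}$.

2. **Tests.** Let $r_j^m=b^{(j)}-A^{(j)}x^m$ for $j=1,2$. If $\|r_2^m\|\le k^{-2}\|r_2^0\|$, go to step 4. Otherwise, if $m=m_*$, output $\hat x_{S^C}=x^m$ and $\hat x_S=A_S^\dagger(b-A_{S^C}x^m)$.

3. **Update.** Form $Q_j$ by applying Gram–Schmidt to $r_j^0,\dots,r_j^m$, skipping dependent vectors. Put
$$y^m=x^m+(A^{(1)})^TQ_1Q_2^Tr_2^m,\qquad s_m=\|r_2^m\|/\sqrt{n_1}.\tag{3}$$
Let $x^{m+1}$ be the pruning of $y^m$ at level $\tau s_m^2$. Increase $m$ and return to step 2.

4. **Enlargement.** Let $\mu=\|x^m\|_\infty$. The values $|x_i^m|$ cut $[\mu/2,\mu]$ into subintervals. Add to $S$ every $i$ for which $|x^m_i|$ exceeds the midpoint of a longest one, and begin a new stage.

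The ordinary descent direction is $(A^{(1)})^TQ_1Q_1^Tr_1^m$. Thus (3) keeps the basis $Q_1$ but takes the coordinates of the residual from the held-out block, whose transpose is never applied. Held-out measurements have previously been used to estimate reconstruction error [23].

HITP performs $O(k\ln^2k)$ updates, each costing $O(nN)$ arithmetic operations, and at most $k+1$ eliminations.

## 3 Recovery results using a stable point analysis

### 3.1 Results for deterministic matrices

Following [8, 9], call $\bar x$ an *$\alpha$-stable point* on $\Gamma\in\mathcal T_k$ if $\operatorname{supp}(\bar x)\subseteq\Gamma$ and $r=b-A\bar x$ satisfies
$$A_\Gamma^Tr=0,\qquad \|\bar x_{\Gamma\setminus\Omega}\|\ge\alpha\|A_{\Omega\setminus\Gamma}^Tr\|\quad\text{for all }\Omega\in\mathcal T_k.\tag{4}$$
This is related to $L$-stationarity [3]. Put $L_{2k}:=\max_{\Omega\in\mathcal T_{2k}}\|A_\Omega\|^2$. We quote the following convergence result.

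**Theorem 3.1 ([8, Theorems 4.2 and B.3]).** *Suppose every $2k$ columns of $A$ are linearly independent. If $\alpha L_{2k}<1$, then ITP converges to an $\alpha$-stable point. NITP converges to a $(\kappa L_{2k})^{-1}$-stable point.*

### 3.2 Asymptotic results for Gaussian matrices

**Definition 3.2 (Stepsize bounds).** For $\rho<1/2$, let
$$B(\rho,q):=2\rho\,[2H-\ln(1-q)],\qquad J(a,t):=(a+t)\ln(a+t)-a\ln a-t,$$
and define
$$\mathcal L(\rho):=1+\inf_{\theta,q\in(0,1)}\frac{f(-\theta)+B(\rho,q)}{q\theta},$$
$$\alpha_{\rm ind}(\rho):=\inf_{0<\mu<(1-\rho)/2}\exp\frac{J(\rho,\mu)+J(1-\rho,-\mu)+J(1-\rho,-2\mu)+2H\rho}{2\mu},$$
$$\alpha_{\rm uni}(\rho):=\inf\frac{(1-c)^2}{2D},\qquad D:=1-c^2-\frac{f(\theta)+f(-\theta c^2)+B(\rho,q)}{q\theta}.$$
The last infimum is over $c,q\in(0,1)$ and $\theta\in(0,c^{-2})$ with $D>0$.

**Theorem 3.3 (Recovery of an independent signal).** *Suppose Assumptions 1 and 2 hold. Run either ITP with $\alpha_{\rm ind}(\rho)<\alpha<1/\mathcal L(\rho)$, or NITP with $\kappa\,\alpha_{\rm ind}(\rho)\mathcal L(\rho)<1$. Then w.o.p. the iterates converge to a point $\bar x$ with*
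$$\|\bar x-x^*\|\le\xi\sigma,$$
*where $\xi$ depends only on $d$, $\rho$ and $\alpha$ or $\kappa$.*

**Proof:** See Appendix A. ∎

**Theorem 3.4 (Uniform recovery).** *Suppose Assumption 1 holds. Run either ITP with $\alpha_{\rm uni}(\rho)<\alpha<1/\mathcal L(\rho)$, or NITP with $\kappa\,\alpha_{\rm uni}(\rho)\mathcal L(\rho)<1$. Then w.o.p., simultaneously for all $\Lambda$, $x^*$ and $e$, the iterates converge to a point $\bar x$ with*
$$\|\bar x-x^*\|\le\xi\|e\|,$$
*where $\xi$ depends only on $d$, $\rho$ and $\alpha$ or $\kappa$.*

**Proof:** See Appendix A. ∎

In the noiseless case, both theorems give $\bar x=x^*$.

## 4 Recovery results for held-out ITP

**Definition 4.1 (Oversampling factor for HITP).** Let $\omega(\tau):=e^H\sqrt\tau\,e^{-(\tau-1)/2}$. For $\tau>1$ with $\omega(\tau)<1$, define
$$\psi(\tau):=\frac{\tau}{\pi(\tau-1)}\sum_{j\ge1}\frac{\omega(\tau)^j}{j+1/(d-1)},\qquad C_d(\tau):=\tau+1+\psi(\tau).$$

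The term $\tau+1$ bounds the error of pruning inside $\Lambda$. The term $\psi(\tau)$ bounds the energy of the false branches that pruning retains.

**Theorem 4.2 (Recovery by HITP).** *Suppose Assumptions 1 and 2 hold, $\omega(\tau)<1$, and $C_d(\tau)\rho+\eta<1$. For every $\epsilon>0$, w.o.p. HITP outputs $\hat x$ with*
$$\|\hat x-x^*\|^2\le\left[\frac{C_d(\tau)\rho+\eta}{1-C_d(\tau)\rho-\eta}+\epsilon\right]\sigma^2.\tag{5}$$

**Proof:** See Appendix B. ∎

Setting $\sigma=0$ gives the following.

**Corollary 4.3 (Recovery by HITP: noiseless case).** *Suppose Assumptions 1 and 2 hold with $\sigma=0$. If $\rho<1/C_d(\tau)$ and $\eta<1-C_d(\tau)\rho$, then w.o.p. HITP outputs $x^*$ exactly.*

## 5 Discussion of recovery results

**Noiseless case: ITP and NITP.** Let $d=2$, so that $H=\ln4$. Any choice of parameters in Definition 3.2 gives an upper bound. We take $q=0.9$ throughout, $\mu=0.1$ in $\alpha_{\rm ind}$, and $(c,\theta)=(0.4,0.8)$ in $\alpha_{\rm uni}$.

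| $\rho$ | Lower stepsize limit | $\theta$ used in $\mathcal L$ | $\mathcal L\le$ | Product $\le$ |
|---|---|---|---|---|
| $1/35$ | $\alpha_{\rm ind}\le0.4802$ | $0.5$ | $2.0737$ | $0.996$ |
| $1/39$ | $\alpha_{\rm ind}\le0.4485$ | $0.5$ | $2.0076$ | $0.901$ |
| $1/65$ | $\alpha_{\rm uni}\le0.5698$ | $0.4$ | $1.7417$ | $0.993$ |
| $1/72$ | $\alpha_{\rm uni}\le0.5342$ | $0.4$ | $1.6995$ | $0.908$ |

With the parameters fixed, every bound increases with $\rho$, so each row also covers smaller $\rho$. Rows one and three apply to ITP, with $\alpha=0.481$ and $\alpha=0.572$ respectively. Rows two and four apply to NITP with $\kappa=1.1$, the value used in [8].

**Noiseless case: HITP.** For $d=2$ the series in Definition 4.1 equals $-\omega^{-1}\ln(1-\omega)-1$. At $\tau=5.8$ we have $\omega=0.87391\ldots$ and $\psi<0.527$, whence
$$C_2(5.8)<7.33.$$
For $d=4$ the series is at most $-\ln(1-\omega)-\omega/4$. At $\tau=7.8$ we have $\omega=0.88373\ldots$, whence $C_4(7.8)<9.51$. With $\eta=0.005$, HITP therefore recovers exactly provided $n\ge7.4k$ for binary trees, or $n\ge9.6k$ for quad-trees.

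As $d\to\infty$, the choice $\tau=2H+\ln(2H)+3$ gives $\omega\to e^{-1}$ and
$$C_d(\tau)=2\ln d+\ln\ln d+O(1).$$
To leading order, this matches the $\ell_1$ threshold for $k$ nonzeros among $dk$ candidates [13].

**Comparison with prior work.** The sufficient values of $n/k$ for binary trees are as follows.

| Guarantee | Algorithm | Cartis and Thompson [8] | This paper |
|---|---|---|---|
| Independent signal | ITP | 50 | **35** |
| Independent signal | NITP | 55 | **39** |
| Independent signal | HITP | not considered | **7.4** |
| All signals | ITP | 115 | **65** |
| All signals | NITP | 683 | **72** |

For quad-trees the best value in [8] is about $68$, compared with $9.6$ here.

**Extension to noise.** The stability factor of [8] for binary trees diverges near $n=50k$. At that sampling rate, (5) with $\eta=0.01$ gives $\|\hat x-x^*\|\le0.44\sigma$. We have not optimised the factors $\xi$ in Section 3.

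## 6 Concluding remarks and future directions

We have lowered all four binary-tree thresholds of [8], and shown that a corrected search direction lowers the measurement count much further. The conditions are sufficient and asymptotic, and we do not claim that they are sharp. The guarantee for HITP requires an independent signal and exact arithmetic, and its performance at moderate sizes is untested. Lemma B.1 holds with any measurable map in place of pruning, which suggests trying better tree denoisers and other structured models.

## Appendix A. Proofs for the stable point analysis

This appendix uses Lemma C.1, and Appendix B uses Lemma C.2. Under Assumption 2 we condition on $x^*$ and $\Lambda$. The letter $K$ denotes constants independent of the dimensions. We freely use standard tail bounds for $\chi^2$ variables and for norms of Gaussian matrices.

Lemma C.1 with $p=1$ and $\theta_1=-\theta$ shows that $L_{2k}\le\mathcal L(\rho)+\epsilon$ w.o.p., for each $\epsilon>0$. An $\alpha$-stable point remains stable when $\alpha$ is decreased. By Theorem 3.1, it therefore suffices to bound the error of every $\alpha$-stable point, for a fixed $\alpha>\alpha_{\rm ind}(\rho)$ or $\alpha>\alpha_{\rm uni}(\rho)$ respectively.

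**Proof of Theorem 3.3.** Fix $\Gamma\in\mathcal T_k$. Let $v$ be $x^*$ with its entries in $\Gamma$ set to zero, and put $s^2=\|v\|^2+\sigma^2$. If $s=0$, a stable point on $\Gamma$ equals $x^*$. Otherwise $w=(Av+e)/s$ is $\mathcal N(0,I/n)$ and independent of $A_\Gamma$. Define
$$F=\|A_\Gamma^\dagger w\|^2,\qquad R=\|(I-A_\Gamma A_\Gamma^\dagger)w\|^2.$$
By [8, Lemma 4.4], $F$ has the law of $X/Y$, where $nX\sim\chi^2_k$ and $nY\sim\chi^2_{n-k+1}$ are independent. Given $A_\Gamma$, the variables $F$ and $R$ depend on orthogonal components of $w$, and $nR\sim\chi^2_{n-k}$. Hence $F$ and $R$ are independent.

Choose $\alpha_0\in(\alpha_{\rm ind}(\rho),\alpha)$. Markov's inequality gives
$$\mathbb P(F\ge\alpha_0^2R^2)\le\alpha_0^{-\mu n}\;\mathbb EX^{\mu n/2}\;\mathbb EY^{-\mu n/2}\;\mathbb ER^{-\mu n}.$$
If $nZ\sim\chi^2_l$ with $l/n\to a>0$ and $a+t>0$, Stirling's formula gives $\frac2n\ln\mathbb EZ^{tn/2}\to J(a,t)$. For a suitable $\mu$, the displayed bound thus remains exponentially small after multiplication by $|\mathcal T_k|\le e^{Hk}$. Taking $K$ large, we have w.o.p., for all $\Gamma$ with $s>0$,
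$$\sqrt F\le\alpha_0R,\qquad K^{-1}\le R\le K,\qquad\|e\|\le2\sigma.$$

Let $\bar x$ be $\alpha$-stable on $\Gamma$. Then $\bar x_\Gamma=x^*_\Gamma+sA_\Gamma^\dagger w$ and $r=s(I-A_\Gamma A_\Gamma^\dagger)w$. Thus $\|\bar x_{\Gamma\setminus\Lambda}\|\le s\alpha_0R$, while
$$s\|A_{\Lambda\setminus\Gamma}^Tr\|\ge\langle Av,r\rangle=\langle sw-e,r\rangle\ge s^2R-2\sigma s\sqrt R.$$
Now (4) with $\Omega=\Lambda$ gives $s\le2\alpha\sqrt K\sigma/(\alpha-\alpha_0)$. Finally,
$$\|\bar x-x^*\|^2=\|v\|^2+s^2F\le s^2(1+\alpha_0^2K^2).\qquad∎$$

**Proof of Theorem 3.4.** Choose $c,q,\theta$ and $D'\in(0,D)$ so that $\alpha_1:=(1-c)^2/(2D')<\alpha$. For each pair $\Lambda,\Gamma\in\mathcal T_k$, fix a set $I\supseteq\Gamma\setminus\Lambda$ of size $k$ disjoint from $\Lambda$. Apply Lemma C.1 to the pairs $(\Lambda,I)$, with $p=2$ and $(\theta_1,\theta_2)=(\theta,-\theta c^2)$.

Let $u_1,u_2$ be unit vectors supported in $\Lambda$ and $I$. Let $M$ be the Gram matrix of $Au_1,Au_2$, with eigenvalues $\lambda_1\le\lambda_2$. Taking the test matrix in the lemma to have the eigenvectors of $M$, we obtain $\lambda_1-c^2\lambda_2\ge D'$, w.o.p. for all these choices. Since
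$$(\lambda_1^{-1}-\lambda_2^{-1})(\lambda_1-c^2\lambda_2)=1+c^2-\frac{\lambda_1}{\lambda_2}-c^2\frac{\lambda_2}{\lambda_1}\le(1-c)^2,$$
it follows that
$$\lambda_1\ge D',\qquad|(M^{-1})_{21}|\le\tfrac12(\lambda_1^{-1}-\lambda_2^{-1})\le\alpha_1.\tag{6}$$

Given an $\alpha$-stable point on $\Gamma$, write $x^*-\bar x=z_1u_1+z_2u_2$ with $z_1\ge0$ and $z_2=\|\bar x_{\Gamma\setminus\Lambda}\|$. By (4), the number $\gamma:=\langle Au_1,r\rangle$ satisfies $|\gamma|\le z_2/\alpha$.

If $z_2=0$, then $\gamma=0$, which gives $z_1\le\|e\|/\sqrt{D'}$. Otherwise $u_2$ is supported in $\Gamma$, so $\langle Au_2,r\rangle=0$ and
$$z=M^{-1}(\gamma,0)^T-[Au_1,Au_2]^\dagger e.$$
By (6),
$$z_2\le\frac{\alpha_1}{\alpha}z_2+\frac{\|e\|}{\sqrt{D'}},\qquad\|z\|\le\frac{z_2}{\alpha D'}+\frac{\|e\|}{\sqrt{D'}}.$$
As $\alpha_1<\alpha$, we conclude that $\|\bar x-x^*\|=\|z\|\le\xi\|e\|$. ∎

## Appendix B. Proofs for held-out ITP

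We first study one stage, run with a deterministic set $S\subseteq\Lambda$. All constants are uniform in $S$. Write $C=C_d(\tau)$ and $P=m_*+1$.

Write $e=\sigma a_0$, where $a_0\sim\mathcal N(0,I/n)$ is independent of $A$. Treat $a_0$ as an extra column in step 1, and let $\bar A_j$ be $A^{(j)}$ with the resulting column appended. Given $A_S$, the matrices $\bar A_1,\bar A_2$ are independent, with independent $\mathcal N(0,1/n_j)$ entries. Moreover
$$r_j^m=\bar A_jh^m,\qquad h^m:=(x^*_{S^C}-x^m,\ \sigma).$$
If $h^0=0$, step 1 outputs $x^*$. Assume from now on that $h^0\neq0$, so that $U^Tb\neq0$ almost surely.

### B.1 The corrected direction

The next lemma uses Bolthausen's conditioning method [7], in a Gram–Schmidt form like those of [17, 18, 21].

**Lemma B.1.** *On an enlarged probability space there is an $|S^C|\times P$ matrix $G$, with independent standard normal entries, such that the following holds w.o.p. for each $\delta>0$. Every iterate of the stage satisfies*
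$$(1-\delta)\|h^m\|\le\|r_2^m\|\le(1+\delta)\|h^m\|,\tag{7}$$
*and every $y^m$ has the form*
$$y^m=x^*_{S^C}+s_m(Gc+\Delta),\qquad\|c\|=1,\quad\|\Delta\|\le\delta\sqrt k.\tag{8}$$

**Proof.** Apply Gram–Schmidt to $h^0,h^1,\dots$, skipping dependent vectors, to obtain $v_1,v_2,\dots$. When the stage ends, extend the list to $P$ orthonormal vectors by a fixed rule. Let $q_1,\dots,q_P$ be the Gram–Schmidt vectors of $\bar A_1v_1,\dots,\bar A_1v_P$. Let $\Pi_t$ and $\Pi_t'$ project onto the orthogonal complements of $v_1,\dots,v_t$ and of $q_1,\dots,q_t$ respectively.

In round $t$, reveal $\bar A_1v_t$ and $\bar A_2v_t$, and then $\bar A_1^Tq_t$. The first $t$ rounds determine the run until an error vector leaves the span of $v_1,\dots,v_t$. They therefore determine $v_{t+1}$.

Given these rounds, $\Pi_t'\bar A_1\Pi_t$ and $\bar A_2\Pi_t$ are distributed as the same projections of fresh independent Gaussian matrices. This follows by induction. Each query direction is determined by earlier answers, and the action of a Gaussian matrix on that direction is independent of its action on the orthogonal complement.

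Consequently:

- The vectors $\bar A_2v_t$ are independent $\mathcal N(0,I/n_2)$.
- The number $\beta_t:=\|\Pi_{t-1}'\bar A_1v_t\|$ satisfies $n_1\beta_t^2\sim\chi^2_{n_1-t+1}$.
- Given all earlier answers, $\Pi_t\bar A_1^Tq_t$ is $\mathcal N(0,\Pi_t/n_1)$.

In particular, both blocks almost surely skip the same vectors in step 3. The columns of $Q_1$ are an initial segment of $q_1,\dots,q_P$.

Let $V_t=[v_1,\dots,v_t]$ and $V=V_P$. Take auxiliary independent vectors $\zeta_t\sim\mathcal N(0,I_t)$ and set
$$g_t=\sqrt{n_1}\,\Pi_t\bar A_1^Tq_t+V_t\zeta_t.$$
Each $g_t$ is standard normal given the past, so $\bar G=[g_1,\dots,g_P]$ has independent standard normal entries. Since $q_t\perp\bar A_1v_i$ for $i<t$, we have $\bar A_1^Tq_t=\beta_tv_t+\Pi_t\bar A_1^Tq_t$. Hence
$$\bar A_1^T[q_1,\dots,q_P]=V+\bar G/\sqrt{n_1}+E,$$
where column $t$ of $E$ is $(\beta_t-1)v_t-V_t\zeta_t/\sqrt{n_1}$.

Let $R$ be the triangular factor in the QR factorisation of $\bar A_2V$. Then $n_2R_{tt}^2\sim\chi^2_{n_2-t+1}$, and the entries above the diagonal are independent $\mathcal N(0,1/n_2)$. Since $P^2=o(n)$, tail bounds for $\chi^2$ variables give $\|E\|\le\delta'$ and $\|R-I\|\le\delta'$ w.o.p., for any fixed $\delta'\in(0,1/2)$.

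The vector $\tilde c=RV^Th^m$ is $Q_2^Tr_2^m$ padded with zeros. Thus $\|\tilde c\|=\|r_2^m\|$, which proves (7). Also
$$\bar A_1^TQ_1Q_2^Tr_2^m=h^m+\bar G\tilde c/\sqrt{n_1}+V(R-I)V^Th^m+E\tilde c.$$
The last two terms have total norm at most $3\delta'\sqrt{n_1}s_m$. Delete the last coordinate, add $x^m$, and take $c=\tilde c/\|\tilde c\|$. Since $k/n\to\rho>0$, a small enough $\delta'$ gives (8). ∎

### B.2 The error of pruning

In (8), the quantities $s_m$, $c$ and $\Delta$ depend on $G$. We therefore need a bound that is uniform in all three.

**Lemma B.2.** *For each $\epsilon>0$ there is $\delta>0$ such that, for any deterministic $s_*>0$, the following holds w.o.p. For all $s\in[k^{-3}s_*,ks_*]$, $\|c\|=1$ and $\|\Delta\|\le\delta\sqrt k$, the pruning $x$ of $x^*_{S^C}+s(Gc+\Delta)$ at level $\tau s^2$ satisfies*
$$\|x-x^*_{S^C}\|^2\le s^2\,[(C+\epsilon)k-|S|].$$

**Proof.** Coordinates in $S$ are omitted throughout, and the constants $K$ do not depend on $\delta<1$.

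*Discretisation.* Take a $\delta$-net of the unit sphere in $\mathbb R^P$, and a geometric grid of ratio $1+\delta$ for $s$. There are $e^{o(k)}$ pairs of net and grid points, so a union bound over them preserves overwhelming probability. Let $c',s'$ be the points nearest to $c,s$, and put
$$z=Gc+\Delta,\qquad g=Gc',\qquad\theta=x^*/s,\qquad\theta'=x^*/s'.$$
By (1) and a union bound over all sizes, w.o.p. the rows of $G$ in any rooted subtree $\Omega\supseteq\Lambda$ form a matrix of norm at most $K\sqrt{|\Omega|}$. Hence
$$\|g_\Omega\|\le K\sqrt{|\Omega|},\qquad\|(z-g)_\Omega\|\le K\delta\sqrt{|\Omega|}.\tag{9}$$
Let $\Gamma$ be the maximiser in (2) and put $F=\Gamma\setminus\Lambda$. Then
$$s^{-2}\|x-x^*_{S^C}\|^2=\|z_{\Lambda\cap\Gamma}\|^2+\|\theta_{\Lambda\setminus\Gamma}\|^2+\|z_F\|^2.\tag{10}$$

*Inside $\Lambda$.* Comparing $\Gamma$ with $\Gamma\cup\Lambda$ gives $\sum_{i\in\Lambda\setminus\Gamma}[(\theta_i+z_i)^2-\tau]\le0$. Let $\beta>1$ solve $\beta(\beta-1)=2/\tau$, and define, for real arguments,
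$$\varphi(\theta,z):=\max\{z^2,\ \theta^2-\beta[(\theta+z)^2-\tau]\}.\tag{11}$$
The first two terms of (10) then sum to at most $\sum_{i\in\Lambda\setminus S}\varphi(\theta_i,z_i)$.

Where the second entry attains the maximum in (11), it is nonnegative. Since $\beta>1$, this forces $|\theta|\le K(1+|z|)$. The locally Lipschitz function $\varphi$ therefore satisfies
$$0\le\varphi\le K(1+z^2),\qquad|\partial_z\varphi|\le K(1+|z|),\qquad|\theta\,\partial_\theta\varphi|\le K(1+z^2)$$
wherever the derivatives exist.

By (9) and Cauchy–Schwarz, replacing $(\theta,z)$ with $(\theta',g)$ changes the sum by at most $K\delta k$. For fixed $c',s'$, the variables $\varphi(\theta_i',g_i)$ are independent and uniformly subexponential. Their means are at most $\tau+1$ by Lemma C.2(a). Bernstein's inequality gives, w.o.p.,
$$\|z_{\Lambda\cap\Gamma}\|^2+\|\theta_{\Lambda\setminus\Gamma}\|^2\le(\tau+1)(k-|S|)+K\delta k.\tag{12}$$

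*Outside $\Lambda$.* At most $(d-1)k+1$ vertices $i\notin\Lambda$ have a parent in $\Lambda$. The set $F$ is a disjoint union of possibly empty subtrees $F_i$ with these top vertices. Deleting $F_i$ cannot increase (2), so $\|z_{F_i}\|^2\ge\tau|F_i|$.

Fix $\tau'\in(1,\tau)$ with $\omega(\tau')<1$ and $\psi(\tau')<\psi(\tau)+\epsilon/4$. Let $W_i$ be the largest value of $\|g_E\|^2$ over subtrees $E$ with top vertex $i$ and $\|g_E\|^2\ge\tau'|E|$, or zero if there is none. For fixed $c'$ the $W_i$ are independent. Lemma C.2(b) and Bernstein's inequality give $\sum_iW_i\le[\psi(\tau')+\delta]k$ w.o.p.

For each $i$, either $\|g_{F_i}\|^2\le W_i$ or $\|g_{F_i}\|\le\sqrt{\tau'/\tau}\,\|z_{F_i}\|$. In both cases
$$\|z_{F_i}\|\le\sqrt{W_i}+\frac{\|(z-g)_{F_i}\|}{1-\sqrt{\tau'/\tau}}.$$
Apply Minkowski's inequality, then (9) with $\Omega=\Lambda\cup F$, and then $|F|\le\|z_F\|^2$. This yields
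$$\|z_F\|\le\sqrt{[\psi(\tau')+\delta]k}+K\delta(\sqrt k+\|z_F\|).$$
For small $\delta$ we obtain $\|z_F\|^2\le[\psi(\tau)+\epsilon/2]k$. Adding (12) completes the proof. ∎

### B.3 Proof of Theorem 4.2

Call $\{i:|x_i^*|>\lambda\}$, for $\lambda>0$, a *level set*. There are at most $k+1$ level sets, and they include $\emptyset$. Every statement that holds w.o.p. for one stage thus holds w.o.p. for all level sets at once. We show that a stage started at a level set either passes to a strictly larger level set or outputs a vector satisfying (5). This proves the theorem.

*Contraction.* Put $a=1-\eta-C\rho>0$. Take a small $\epsilon$, and take $\delta\le\min(\epsilon,1/3)$ as in Lemma B.2. Define
$$\nu=(1+\delta)^2[(C+\epsilon)k-|S|]/n_1.$$
Since $n_1=n-|S|-n_2$, for large $n$ we have
$$n_1(1-\nu)\ge n(a-K\epsilon),\qquad\nu\le1-a/2.\tag{13}$$
We claim that every iterate of the stage satisfies
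$$\|h^m\|^2\le\nu^m\|h^0\|^2+\frac{\sigma^2}{1-\nu}.\tag{14}$$
This is clear for $m=0$. Suppose it holds at $m$ and step 3 is reached, and set $s_*=\|h^0\|/\sqrt{n_1}$. The failed test in step 2, together with (7), gives $s_m\ge k^{-3}s_*$. Also $s_m\le ks_*$, by (7), (14) and $\sigma\le\|h^0\|$. Lemmas B.1 and B.2 now give $\|h^{m+1}\|^2\le\nu\|h^m\|^2+\sigma^2$, which proves the claim.

*The stage ends in step 4.* Then $\|h^m\|\le2k^{-2}\|h^0\|$ by (7). In particular $\sigma\le2k^{-2}\|h^0\|$, so $\|x^*_{S^C}\|_\infty\ge\|h^0\|/(2\sqrt k)$. For large $k$ it follows that
$$\mu\ge\frac{\|h^0\|}{3\sqrt k},\qquad\|x^m-x^*_{S^C}\|_\infty\le6k^{-3/2}\mu<\frac{\mu}{4k}.$$
Only indices in $\Lambda$ can have $|x_i^m|\ge\mu/2$, so step 4 produces at most $k$ subintervals. The chosen midpoint $\lambda$ is therefore at least $\mu/(4k)$ away from every $|x_i^m|$. Hence the indices added are exactly those $i\notin S$ with $|x^*_i|>\lambda$, and there is at least one. Since $S$ was a level set, the enlarged set is the level set at $\lambda$.

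*The stage ends in step 2.* Then $m=m_*$ and $\|h^0\|\le2k^2\|h^m\|$. Since $4k^4\nu^{m_*}\to0$, (14) gives
$$\|h^m\|^2\le(1+\epsilon)\frac{\sigma^2}{1-\nu}.$$
The error on $S$ is $A_S^\dagger[A_{S^C},a_0]h^m$. The vector $h^m$ is determined by $A_S$ and $U^T[A_{S^C},a_0]$. Given these, the projection of $[A_{S^C},a_0]$ onto $\operatorname{range}(A_S)$ retains its Gaussian law.

As in Appendix A, $\|\hat x_S-x_S^*\|^2/\|h^m\|^2$ is therefore distributed as a ratio of independent $\chi^2_{|S|}$ and $\chi^2_{n-|S|+1}$ variables. It is at most $|S|/(n-|S|)+\epsilon$ w.o.p. Using (13) and $n_1\le n-|S|$, we obtain
$$\|\hat x-x^*\|^2+\sigma^2\le\left(\frac{n}{n-|S|}+\epsilon\right)\|h^m\|^2\le\frac{(1+\epsilon)^2\sigma^2}{a-K\epsilon}.$$
Since $\epsilon$ can be taken arbitrarily small, (5) follows. ∎

## Appendix C. Large deviations results in the tree-based setting

The first lemma controls a supremum by an exponential average over spheres. Such averages are used to study extreme eigenvalues in [14]. A different refinement of Gaussian RIP bounds appears in [5].

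**Lemma C.1.** *Suppose Assumption 1 holds. Fix $p\in\{1,2\}$, $q\in(0,1)$, $\theta_1,\dots,\theta_p>-1$ and $\epsilon>0$. Consider a family of at most $e^{2Hk}$ tuples $(I_1,\dots,I_p)$, each consisting of disjoint index sets of size $2k/p$. For unit vectors $u_i$ supported in $I_i$, let $M(u)$ be the Gram matrix of $Au_1,\dots,Au_p$. Then w.o.p.*
$$q\operatorname{tr}\{\Theta[I-M(u)]\}\le\sum_if(\theta_i)+B(\rho,q)+\epsilon$$
*for all tuples, all such $u$, and all symmetric $p\times p$ matrices $\Theta$ with eigenvalues $\theta_1,\dots,\theta_p$.*

**Proof.** A union bound shows that w.o.p. every set in the family satisfies
$$\|A_{I_i}\|\le K,\qquad\big|\,\|A_{I_i}\|_F^2/|I_i|-1\big|\le n^{-1/4}.\tag{15}$$
On this event $M(u)$ is bounded. By taking a finite net of matrices, it suffices to treat a single $\Theta$.

Let the $u_i'$ be independent and uniform on the unit spheres of $\mathbb R^{I_i}$, and put
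$$Z=\mathbb E_{u'}\exp\left(\tfrac n2\operatorname{tr}\{\Theta[I-M(u')]\}\right).$$
For fixed $u'$, the vectors $Au_i'$ are independent $\mathcal N(0,I/n)$. Hence
$$\mathbb EZ=e^{n\operatorname{tr}\Theta/2}\det(I+\Theta)^{-n/2}=\exp\Big(\tfrac n2\sum_if(\theta_i)\Big).$$
Markov's inequality and a union bound give, w.o.p. for all tuples,
$$\tfrac2n\ln Z\le\sum_if(\theta_i)+4H\rho+\epsilon/2.\tag{16}$$

Given $u$, restrict the average to the caps $\langle u_i',u_i\rangle\ge\sqrt q$. The inner product has density proportional to $(1-t^2)^{(|I_i|-3)/2}$. The caps therefore have joint measure $(1-q)^{k+o(k)}$, and conditionally on them each inner product tends to $\sqrt q$ in probability. The remaining component of $u_i'$ has an independent uniform direction orthogonal to $u_i$. By (15), uniformly in $u$,
$$\mathbb E_{u'}[M(u')\mid\text{caps}]=qM(u)+(1-q)I+o(1).$$
Jensen's inequality now gives
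$$\tfrac2n\ln Z\ge2\rho\ln(1-q)+q\operatorname{tr}\{\Theta[I-M(u)]\}-o(1).$$
Combining this with (16) proves the lemma. ∎

**Lemma C.2.** *Let $\tau>1$ satisfy $\omega(\tau)<1$.*

*(a) If $g\sim\mathcal N(0,1)$, the function (11) satisfies $\mathbb E\varphi(\theta,g)\le\tau+1$ for every real $\theta$.*

*(b) Attach independent standard normal variables $g_i$ to the vertices. Let $W$ be the largest $\|g_E\|^2$ over subtrees $E$ with a given top vertex and $\|g_E\|^2\ge\tau|E|$, or zero if there is none. Then $\mathbb EW\le\psi(\tau)/(d-1)$. Moreover $\mathbb Ee^{tW}\le K$ for some $t,K>0$ depending only on $d$ and $\tau$.*

**Proof.** (a) We have $\varphi(\theta,g)=g^2+\max(X,0)$, where
$$X=\beta\tau-(\beta-1)\theta^2-2\beta\theta g-(\beta+1)g^2.$$
Take $t=(\beta-1)/2$, so that $1+2t(\beta+1)=\beta^2$ and $t\beta\tau=1$. A Gaussian integral gives
$$\mathbb Ee^{tX}=\beta^{-1}\exp\{t\beta\tau-t(\beta-1)\theta^2+2t^2\theta^2\}=e/\beta.$$
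Since $\max(X,0)\le e^{tX-1}/t$, we obtain $\mathbb E\max(X,0)\le1/(t\beta)=\tau$.

(b) Put $a=\sqrt\tau e^{-(\tau-1)/2}$ and $\gamma=(1-1/\tau)/2$. Multiplying the $\chi_j^2$ density by $x$ gives $(x/2)^{j/2}e^{-x/2}/\Gamma(j/2)$. For $x\ge\tau j$, its logarithmic derivative is at most $-\gamma$. Using $\Gamma(j/2)\ge\sqrt{4\pi/j}\,(j/2e)^{j/2}$, we get
$$\mathbb E[\chi_j^2;\ \chi_j^2\ge\tau j]\le\frac{\tau}{\tau-1}\sqrt{\frac j\pi}\,a^j.$$
Multiplying by (1) and summing over $j$ bounds $\mathbb EW$ by $\psi(\tau)/(d-1)$.

For $0<t<\gamma$,
$$\mathbb E[e^{t\chi_j^2};\ \chi_j^2\ge\tau j]\le e^{-(\gamma-t)\tau j}\,\mathbb Ee^{\gamma\chi_j^2}=(ae^{t\tau})^j.$$
Thus $\mathbb Ee^{tW}\le1+\sum_{j\ge1}[\omega(\tau)e^{t\tau}]^j$, which is finite for small $t$. ∎
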